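\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{assumption}{Assumption}

\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\diff}{\mathop{}\!d}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\charfun}{\mathbf{1}}
\newcommand{\leqs}{\lesssim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Lip}{Lip}

\title[A Short Proof of a Borel--Cantelli Lemma for Recurrence]
{A Short Proof of the Strong Borel--Cantelli Lemma for Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Let $B_k(x)$ be a ball of prescribed measure $M_k$ centred at $x$.
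  For a class of systems with exponential decay of $3$-fold
  correlations, Rodriguez Sponheimer proved that the number of
  $k\leq n$ with $T^kx\in B_k(x)$ is almost surely asymptotic to
  $M_1+\dots+M_n$. We give a short, self-contained proof based on a
  single second moment estimate. The proof needs no regularity
  condition on $(M_k)$, and it allows $M_k\geq(\log k)^{\varepsilon}/k$
  in place of $M_k\geq(\log k)^{4+\varepsilon}/k$. For Axiom~A
  diffeomorphisms it uses only the classical decay of $2$-fold
  correlations.
\end{abstract}

\maketitle

\section{Introduction}

By Poincar\'e's theorem, almost every orbit of a probability-preserving
map $T$ of a compact metric space comes back arbitrarily close to its
starting point, and Boshernitzan \cite{Boshernitzan} gave a rate for
these returns. For a rapidly mixing system one can hope to count them.
If $B_k(x)$ is a ball about $x$ of measure $M_k$, the expected answer is
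\begin{equation}\label{eq:sbc}
  \lim_{n\to\infty}
  \frac{\sum_{k=1}^{n}\charfun_{B_k(x)}(T^kx)}
       {\sum_{k=1}^{n}\mu(B_k(x))}=1
  \qquad\text{for $\mu$-a.e.\ $x$}.
\end{equation}
For targets that do not depend on $x$, such strong Borel--Cantelli
lemmas go back to Philipp \cite{Philipp}. In \eqref{eq:sbc} the target
moves with $x$, so decay of correlations does not apply directly.

Persson \cite{Persson} proved \eqref{eq:sbc} for a class of interval
maps. Rodriguez Sponheimer \cite{RS} extended this to systems on
compact metric spaces whose $3$-fold correlations decay exponentially.
Both papers require
\begin{equation}\label{eq:old}
  M_k\geq\frac{(\log k)^{4+\varepsilon}}{k}
  \qquad\text{and}\qquad
  \lim_{a\to1^+}\limsup_{k\to\infty}
  \frac{M_k}{M_{\lfloor ak\rfloor}}=1.
\end{equation}
Later results allow faster decay of $M_k$ at the price of further
hypotheses on the system; see \S\ref{final:rate}.

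We give a short proof of the main theorem of \cite{RS}, in the somewhat
stronger form of Theorem~\ref{thm:general}. Its principal application
is the following statement, which contains \cite[Theorem~1.1]{RS}.

\begin{theorem}\label{thm:axiomA}
  Let $T$ be an Axiom~A diffeomorphism of a compact $N$-dimensional
  Riemannian manifold $X$. Let $\mu$ be the equilibrium state of a
  H\"older potential on a basic set on which $T$ is topologically
  mixing. Assume that for some $c>0$ and $s>N-1$ we have
  $\mu(B(x,r))\leq cr^s$ for all $x\in X$ and $r>0$. Let $(M_k)$ be a
  sequence in $[0,1]$ tending to $0$ such that
  \[
    M_1+\dots+M_n\geq(\log n)^{1+\varepsilon}
  \]
  for some $\varepsilon>0$ and all large $n$. Then \eqref{eq:sbc}
  holds.
\end{theorem}

The proof in \cite{RS} estimates the measures of the sets
$E_k=\{x:T^kx\in B_k(x)\}$ and of their pairwise intersections, and
then appeals to Persson's theorem. We do neither. We fix $n$ and freeze
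the centre once, for all times $k\leq n$ together. For $x$ very near a
point $z$, the number of returns lies between two sums of Lipschitz
functions of $T^kx$ which count visits to balls about $z$. We square
this pointwise inequality, multiply it by a partition of unity, and
integrate. Every term that appears is then a correlation of exactly the
kind covered by the mixing hypothesis.

The individual devices have precedents. Freezing the centre on small
cells is used for the sets $E_k$ by Kirsebom, Kunde and Persson
\cite{KKP} and in \cite{RS,PRS}. Whole sums are localised in the
distributional limit theorems of Conze and Le~Borgne \cite{CL} and
Rodriguez Sponheimer \cite{RS2}. Treating separately the pairs of times
at logarithmic distance is familiar from \cite{HNPV,Persson}, and the
final passage to a subsequence is the textbook one
\cite[\S2.3]{Durrett}. Our contribution is to combine them so that no
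approximation error has to be carried through a correlation estimate.
The two proofs are compared in \S\ref{final:comparison}.

\subsection*{Paper Structure}
Section~\ref{sec:results} contains the assumptions and the general
theorem. Section~\ref{sec:balls} records three elementary facts about
balls, and Section~\ref{sec:moment} proves the second moment estimate.
The theorems are deduced in Section~\ref{sec:proofs}, and
Section~\ref{sec:final} contains some remarks.

\section{Results}\label{sec:results}

\subsection{Setting and Notation}
Throughout, $(X,d)$ is a compact metric space, $\mu$ is a Borel
probability measure, and $T\colon X\to X$ is a measurable map
preserving $\mu$. We write $X_0=\supp\mu$, which is compact and has
full measure. Balls are open, and $B(x,r)=\emptyset$ for $r\leq0$. We
put $\mu(\varphi)=\int\varphi\diff\mu$ and
$\norm{\varphi}=\sup|\varphi|+\Lip(\varphi)$. The notation $a\leqs b$
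stands for $a\leq Cb$ with $C$ depending only on the system.

\begin{definition}[Decay of Correlations]
  We say that \emph{$3$-fold correlations decay exponentially} if there
  is $\tau>0$ such that
  \begin{equation}\label{eq:three}
    \Bigl|\int\varphi_0\,(\varphi_1\circ T^k)(\varphi_2\circ T^l)
      \diff\mu-\prod_{j=0}^{2}\mu(\varphi_j)\Bigr|
    \leqs e^{-\tau\min\{k,\,l-k\}}\prod_{j=0}^{2}\norm{\varphi_j}
  \end{equation}
  for all Lipschitz functions $\varphi_j\colon X\to\reals$ and all
  integers $0<k<l$. The case $\varphi_2=1$, $l=2k$ is exponential decay
  of \emph{$2$-fold} correlations:
  \begin{equation}\label{eq:two}
    \Bigl|\int\varphi_0\,(\varphi_1\circ T^k)\diff\mu
      -\mu(\varphi_0)\mu(\varphi_1)\Bigr|
    \leqs e^{-\tau k}\norm{\varphi_0}\norm{\varphi_1}.
  \end{equation}
\end{definition}

Let $(M_k)$ be a sequence in $[0,1]$ and put $\Phi_n=M_1+\dots+M_n$.

\begin{assumption}\label{as:seq}
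  We have $M_k\to0$, and for some $\varepsilon>0$ we have
  $\Phi_n\geq(\log n)^{1+\varepsilon}$ for all large $n$.
\end{assumption}

\begin{assumption}\label{as:ball}
  For some $s>0$, we have $\mu(B(x,r))\leqs r^s$ for all $x\in X$ and
  $r>0$.
\end{assumption}

\begin{assumption}\label{as:annulus}
  For some $\rho_0,\alpha_0>0$, we have
  $\mu(B(x,r+t)\setminus B(x,r))\leqs t^{\alpha_0}$ for all $x\in X$
  and $0<t<r\leq\rho_0$.
\end{assumption}

\begin{assumption}\label{as:packing}
  For some $K>0$ and all small $t>0$, every family of pairwise disjoint
  balls of radius $t$ has $\leqs t^{-K}$ members.
\end{assumption}

The mixing condition and Assumptions~\ref{as:ball}--\ref{as:packing}
are those of \cite{RS}. That paper assumes $M_k\to0$ and
\eqref{eq:old}. This is stronger than Assumption~\ref{as:seq}, since
the first condition in \eqref{eq:old} gives $\Phi_n\geq(\log n)^5$ for
large $n$.

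By Lemma~\ref{lem:balls} below, there is $k_0$ such that for all
$k\geq k_0$ and $x\in X_0$ some ball centred at $x$ has measure $M_k$.
We let $B_k(x)$ be any such ball. For $k<k_0$ or $x\notin X_0$, the
ball $B_k(x)$ may be arbitrary, as it has no effect on \eqref{eq:sbc}.
With
\[
  S_n(x)=\sum_{k=1}^{n}\charfun_{B_k(x)}(T^kx),
\]
statement \eqref{eq:sbc} says that $S_n/\Phi_n\to1$ almost everywhere.

\subsection{Main Result}

\begin{theorem}\label{thm:general}
  If $3$-fold correlations decay exponentially and
  Assumptions~\ref{as:seq}--\ref{as:packing} are satisfied, then
  \eqref{eq:sbc} holds.
\end{theorem}

The hypotheses of this theorem are in force in the next two sections.

\section{Properties of the Balls}\label{sec:balls}

The following lemma is a variant of \cite[Lemmas~3.1 and~3.2]{RS}. Put
$\alpha=\min\{s,\alpha_0\}$.

\begin{lemma}\label{lem:balls}
  There is $k_0$ such that the following hold for all $k\geq k_0$ and
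  $z\in X_0$.
  \begin{enumerate}
    \item[(a)] If $-\infty<r\leq\rho_0$ and $t>0$, then
      $\mu(B(z,r+t))-\mu(B(z,r))\leqs t^{\alpha}$.
    \item[(b)] The radii $r\geq0$ with $\mu(B(z,r))=M_k$ form a
      non-empty interval $[r_k^-(z),r_k^+(z)]\subset[0,\rho_0]$.
    \item[(c)] If $x\in X_0$ and $d(x,z)\leq t$, then
      \[
        B(z,r_k^-(z)-2t)\subset B_k(x)\subset B(z,r_k^+(z)+2t).
      \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) We may assume $t\leq1$. If $t<r$, use
  Assumption~\ref{as:annulus}. Otherwise $B(z,r+t)\subset B(z,2t)$, and
  we use Assumption~\ref{as:ball}.

  (b) Cover $X_0$ by finitely many balls of radius $\rho_0/2$ centred
  in $X_0$. They have positive measure, so we can choose $k_0$ such
  that each has measure greater than $M_k$ for all $k\geq k_0$. One of
  them lies in $B(z,\rho_0)$. Thus the non-decreasing function
  $r\mapsto\mu(B(z,r))$ vanishes at $0$ and exceeds $M_k$ at $\rho_0$.
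  By (a), it is continuous on $[0,\rho_0]$.

  (c) If $B_k(x)$ has radius $r\geq0$, then
  $B(z,r-t)\subset B_k(x)\subset B(z,r+t)$. Comparing measures gives
  $r-t\leq r_k^+(z)$ and $r+t\geq r_k^-(z)$. Substitute these bounds
  into the same two inclusions.
\end{proof}

\section{The Second Moment of \texorpdfstring{$S_n$}{S\_n}}
\label{sec:moment}

We state the estimate for a majorant, so that the balls $B_k(x)$ need
not be chosen measurably.

\begin{proposition}\label{prop:moment}
  For every large $n$ there is a measurable function $V_n$ such that
  $(S_n-\Phi_n)^2\leq V_n$ on $X_0$ and
  \[
    \mu(V_n)\leqs(\Phi_n+\log n)\log n.
  \]
\end{proposition}

\begin{proof}
  Put $\delta=n^{-1/\alpha}$ and let $q$ be the least integer with
  \begin{equation}\label{eq:q}
    \delta^{-3}e^{-\tau q}\leq n^{-2}\delta^{K}.
  \end{equation}
  Then $q$ is of order $\log n$, so $k_0\leq q\leq n$ for large $n$.
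  For $z\in X$ and $r\in\reals$, the function
  \[
    \psi_{z,r}(y)
    =\min\bigl\{1,\max\{0,(r+\delta-d(y,z))/\delta\}\bigr\}
  \]
  is $\delta^{-1}$-Lipschitz and satisfies
  $\charfun_{B(z,r)}\leq\psi_{z,r}\leq\charfun_{B(z,r+\delta)}$.

  \medskip\noindent\emph{Step 1: a partition of unity.}
  Let $\{z_1,\dots,z_L\}$ be a maximal subset of $X_0$ with mutual
  distances at least $\delta$. The balls $B(z_i,\delta)$ cover $X_0$.
  The balls $B(z_i,\delta/2)$ are disjoint, so $L\leqs\delta^{-K}$. Set
  \[
    H_0=0,\qquad H_i=\max_{j\leq i}\psi_{z_j,\delta},\qquad
    h_i=H_i-H_{i-1}.
  \]
  Then $0\leq h_i\leq\charfun_{B(z_i,2\delta)}$ and
  $\norm{h_i}\leq3/\delta$. Moreover, $\sum_ih_i=H_L=1$ on $X_0$.

  \medskip\noindent\emph{Step 2: freezing the centre.}
  For $q\leq k\leq n$ put
  \[
    g_{i,k}^-=\psi_{z_i,\,r_k^-(z_i)-5\delta}-M_k,\qquad
    g_{i,k}^+=\psi_{z_i,\,r_k^+(z_i)+4\delta}-M_k,
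  \]
  and let $W_i^{\pm}=\sum_{k=q}^{n}g_{i,k}^{\pm}\circ T^k$. Suppose
  that $x\in X_0$ and $h_i(x)>0$. Lemma~\ref{lem:balls}(c) with
  $t=2\delta$ shows that
  $g_{i,k}^-\leq\charfun_{B_k(x)}-M_k\leq g_{i,k}^+$ on $X$. Evaluate
  at $T^kx$ and sum over $k$. As each time $k<q$ changes
  $S_n(x)-\Phi_n$ by at most $1$, we get
  \[
    W_i^-(x)-q\leq S_n(x)-\Phi_n\leq W_i^+(x)+q.
  \]
  Hence $(S_n(x)-\Phi_n)^2\leq2q^2+2W_i^-(x)^2+2W_i^+(x)^2$. Averaging
  over $i$ with the weights $h_i(x)$ gives, on $X_0$,
  \[
    (S_n-\Phi_n)^2\leq V_n
    :=2q^2+2\sum_{i=1}^{L}h_i\,\bigl((W_i^-)^2+(W_i^+)^2\bigr).
  \]

  \medskip\noindent\emph{Step 3: expanding the square.}
  Fix $i$ and a sign, and drop both from the notation. We have
  $|g_k|\leq1$, and both $g_k$ and $|g_k|$ have norm at most
  $2/\delta$. The function $g_k+M_k$ lies between the indicators of two
  balls about $z_i$ whose radii differ by $5\delta$, one of which has
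  measure $M_k$. Also $|g_k|\leq g_k+2M_k$. Since $\delta^\alpha=1/n$,
  Lemma~\ref{lem:balls}(a) gives
  \[
    |\mu(g_k)|\leqs n^{-1}
    \qquad\text{and}\qquad
    \mu(|g_k|)\leqs M_k+n^{-1}.
  \]
  Writing $I_{k,l}=\int h\,(g_k\circ T^k)(g_l\circ T^l)\diff\mu$, we
  have
  \begin{equation}\label{eq:expand}
    \mu(hW^2)\leq2\sum_{q\leq k\leq l\leq n}|I_{k,l}|.
  \end{equation}
  If $l-k\geq q$, then \eqref{eq:three} and \eqref{eq:q} give
  \begin{equation}\label{eq:far}
    |I_{k,l}|\leqs\mu(h)\,n^{-2}+n^{-2}\delta^K.
  \end{equation}
  If $l-k<q$, then $|g_l|\leq1$, \eqref{eq:two} and \eqref{eq:q} give
  \begin{equation}\label{eq:near}
    |I_{k,l}|\leq\int h\,(|g_k|\circ T^k)\diff\mu
    \leqs\mu(h)(M_k+n^{-1})+n^{-2}\delta^K.
  \end{equation}
  There are at most $n^2$ pairs in all, and for each $k$ at most $q$
  pairs are of the second kind. Therefore
  \[
    \mu(hW^2)\leqs\mu(h)\,q\,(\Phi_n+1)+\delta^K.
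  \]
  Sum over $i$ and both signs. Since $\sum_i\mu(h_i)=1$ and
  $L\delta^K\leqs1$, we obtain $\mu(V_n)\leqs q^2+q\Phi_n$, as required.
\end{proof}

\section{Proof of Theorems~\ref{thm:general} and~\ref{thm:axiomA}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Let $\kappa=\varepsilon/(1+\varepsilon)$. For large $n$ we have
  $\log n\leq\Phi_n^{1-\kappa}$, so Proposition~\ref{prop:moment} gives
  $\mu(V_n)/\Phi_n^2\leqs\Phi_n^{-\kappa}$. Let $n_j$ be the least $n$
  with $\Phi_n\geq j^{2/\kappa}$. Then
  $\mu(V_{n_j})/\Phi_{n_j}^2\leqs j^{-2}$ for large $j$. This is
  summable, so $V_{n_j}/\Phi_{n_j}^2\to0$ and hence
  $S_{n_j}/\Phi_{n_j}\to1$ almost everywhere.

  Since $M_k\leq1$, we have
  $j^{2/\kappa}\leq\Phi_{n_j}<j^{2/\kappa}+1$, and so
  $\Phi_{n_{j+1}}/\Phi_{n_j}\to1$. For $n_j\leq n<n_{j+1}$,
  monotonicity gives
  \[
    \frac{S_{n_j}}{\Phi_{n_{j+1}}}\leq\frac{S_n}{\Phi_n}
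    \leq\frac{S_{n_{j+1}}}{\Phi_{n_j}},
  \]
  and both bounds tend to $1$ almost everywhere.
\end{proof}

We turn to Axiom~A diffeomorphisms. In \cite{RS}, condition
\eqref{eq:three} for these maps is taken from Kotani and Sunada
\cite{KS}. The next lemma serves only to replace that input by the
classical $2$-fold estimate. It rests on the standard trick of
absorbing a few iterates into a Lipschitz norm.

\begin{lemma}\label{lem:lipschitz}
  If $T$ is Lipschitz, then Theorem~\ref{thm:general} holds with
  \eqref{eq:two} in place of \eqref{eq:three}.
\end{lemma}

\begin{proof}
  Choose $\lambda>0$ with $\Lip(T)\leq e^{\lambda}$, so that
  $\norm{\varphi\cdot(\varphi'\circ T^m)}
  \leq e^{\lambda m}\norm{\varphi}\norm{\varphi'}$. Let $D$ be the left
  side of \eqref{eq:three} for three functions of norm $1$. Regard
  either $\varphi_1\cdot(\varphi_2\circ T^{l-k})$ or
  $\varphi_0\cdot(\varphi_1\circ T^k)$ as a single observable and apply
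  \eqref{eq:two} twice. This gives, respectively,
  \[
    D\leqs e^{\lambda(l-k)-\tau k}+e^{-\tau(l-k)}
    \qquad\text{and}\qquad
    D\leqs e^{\lambda k-\tau l}+e^{-\tau k}.
  \]
  So \eqref{eq:three} holds, with $\tau/2$ in place of $\tau$, whenever
  $l/k\leq\theta:=1+\tau/(2\lambda)$ or $l/k\geq2\lambda/\tau$.

  Choose an integer $p\geq1$ with $\theta^{p-1}\geq2\lambda/\tau$, and
  sort the times $k$ into $p$ classes according to
  $\lfloor\log_\theta k\rfloor\bmod p$. If $k<l$ lie in the same class,
  then $l/k<\theta$ or $l/k>\theta^{p-1}$, so \eqref{eq:three} is
  available for this pair.

  Now follow the proof of Proposition~\ref{prop:moment} with $\tau/2$
  in place of $\tau$. In Step~3, split $W=W_{(1)}+\dots+W_{(p)}$ by
  classes and use $W^2\leq p\sum_cW_{(c)}^2$. This multiplies the right
  side of \eqref{eq:expand} by $p$ and restricts the sum to pairs in
  the same class. For these pairs \eqref{eq:far} remains valid, and
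  \eqref{eq:three} is used nowhere else.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axiomA}]
  We quote one classical result \cite[1.26 and Chapter~4]{Bowen}: on a
  topologically mixing basic set of an Axiom~A diffeomorphism, the
  equilibrium state of a H\"older potential satisfies \eqref{eq:two}
  for Lipschitz functions. Restriction to the basic set does not
  increase $\norm{\cdot}$, so \eqref{eq:two} holds on $X$. The map $T$
  is Lipschitz, and Assumptions~\ref{as:seq} and~\ref{as:ball} are
  among the hypotheses. By Lemma~\ref{lem:lipschitz}, it remains to
  check Assumptions~\ref{as:annulus} and~\ref{as:packing}. As in
  \cite{RS}, we do so by comparing volumes.

  By compactness there is $\rho_0>0$ such that, for all $x\in X$ and
  $r\leq3\rho_0$, the map $\exp_x$ sends the Euclidean ball of radius
  $r$ diffeomorphically onto $B(x,r)$, with Jacobian between $1/2$ and
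  $2$. Thus $t^N\leqs\vol(B(x,t))$ for $0<t\leq\rho_0$, which gives
  Assumption~\ref{as:packing} with $K=N$.

  Let $0<t<r\leq\rho_0$ and $A=B(x,r+t)\setminus B(x,r)$. The annulus
  $A'=B(x,r+2t)\setminus B(x,r-t)$ has volume $\leqs t$ and contains
  $B(y,t)$ for every $y\in A$. By Fubini's theorem,
  \[
    t^N\mu(A)\leqs\int_A\vol(B(y,t))\diff\mu(y)
    \leq\int_{A'}\mu(B(w,t))\diff\vol(w)\leqs t^{s+1}.
  \]
  This is Assumption~\ref{as:annulus} with $\alpha_0=s+1-N>0$.
\end{proof}

\section{Final Remarks}\label{sec:final}

\subsection{}\label{final:comparison}
Three parts of the proof in \cite{RS} are no longer needed.

The first is the estimate for the boundary layers of a partition
\cite[Lemma~3.3]{RS}, together with the error terms it controls. These
arise because the cut-off functions there sum only approximately to
$1$. The functions $h_i$ sum to $1$ exactly.

The second is the pair of estimates for $\mu(E_k)$ and
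$\mu(E_k\cap E_l)$ in \cite[Propositions~4.1 and~4.2]{RS}, which are
also used in \cite{PRS}. Each smooths an indicator function on a
product space and balances three exponentially small scales. We freeze
the centre before squaring, so one scale and one partition serve all
pairs of times. The comparison is pointwise and two-sided, so no
separate first moment estimate is required.

The third is Persson's theorem. Its proof in \cite{Persson} bounds the
variance of the weighted sums $\sum_k\charfun_{E_k}/\mu(E_k)$, applies
a lemma of G\'al--Koksma type, and removes the weights by a summation
argument. These steps are the source of the conditions \eqref{eq:old}.
With unweighted sums and a subsequence chosen according to $\Phi_n$,
monotonicity is enough.

\subsection{}\label{final:rate}
Assumption~\ref{as:seq} admits $M_k=(\log k)^{\varepsilon}/k$ but not
the critical rate $M_k=1/k$. The main loss is in \eqref{eq:near}, where
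nothing is assumed about two returns in quick succession. Persson and
Rodriguez Sponheimer \cite{PRS} reach the critical rate, with an error
term, under additional hypotheses that include a bound on such short
returns. For particular classes of expanding and self-conformal
systems, results with no lower bound on the size of the targets beyond
divergence are proved in \cite{He,HLV,LLSV}.

\end{document}
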